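\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{{\textit{Remark}}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\coh}{H}
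\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[The $\mu$-invariant formula]{On the $\mu$-invariant formula for abelian
varieties over function fields: a proof by Cartier modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a global function field of characteristic $p$.
The $\mu$-invariant formula expresses the $\mu$-invariant of $A$ along the constant
$\Z_p$-extension through the height of $A$ and the slopes of its $L$-function.
Lai, Longhi, Suzuki, Tan and Trihan deduced it for Jacobians from the Milne--Crew
formula, and for semistable $A$ from the Iwasawa Main Conjecture. We give one direct
proof, which uses neither result and applies to every $A$. It compares both sides
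with the cohomology of the sheaf of $p$-typical curves on the N\'eron model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\mu$-invariant $\mu(Q)$ of a finitely generated torsion module $Q$ over
$\Z_p[[u]]$ is the exponent of $p$ in its characteristic power series, or
equivalently the length of its localization at $(p)$. In Iwasawa theory the variable
comes from a generator of a Galois group. Such modules also occur in the theory of
formal groups, where the variable is the operator $V$ on a Cartier module. In this
paper we compute a $\mu$-invariant of the first kind by showing that it equals one
of the second kind.

\subsection{The setting and earlier work}
Let $\cC$ be a smooth projective geometrically connected curve of genus $g_\cC$ over
$\F_q$, where $q=p^e$, and let $K$ be its function field. Let $k_\infty$ be the
$\Z_p$-extension of $\F_q$. Put $K_\infty=Kk_\infty$, $\Gamma=\Gal(k_\infty/\F_q)$
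and $\Lambda=\Z_p[[\Gamma]]$. For an abelian variety $A/K$, the Pontryagin dual
$X_{A/K}$ of $\Sel_{p^\infty}(A/K_\infty)$ was shown by Ochiai and Trihan \cite{OT09}
to be a finitely generated torsion $\Lambda$-module. As in \cite{LLSTT}, we normalize
its $\mu$-invariant by setting $\mu_{A/K}=\mu(X_{A/K})/e$.

\subsubsection{The formula}
Let $\cA/\cC$ be the N\'eron model of $A$, let $\cL$ be the dual of $\det\Lie\cA$,
and let $\Tr_{K/\F_q}(A)$ be the $K/\F_q$-trace. The Hasse--Weil $L$-function has the
cohomological factorization
\[
 L_A(s)=\frac{P_1(q^{-s})}{P_0(q^{-s})P_2(q^{-s})},
\]
in which the reciprocal roots of $P_i$ have weight $i+1$. Let $\lambda_j$ be the
valuations of the reciprocal roots of $P_1$, scaled so that $q$ has valuation $1$,
and put $\theta=\sum_{\lambda_j<1}(1-\lambda_j)$. The \emph{$\mu$-invariant formula} is
\begin{equation}\label{e:main}
 \mu_{A/K}=\deg(\cL)+\dim(A)(g_\cC-1)+\dim\Tr_{K/\F_q}(A)-\theta .
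\end{equation}

\subsubsection{Known cases}
Ulmer \cite[Proposition 4.2]{Ulm19} found the right-hand side as the growth rate of
Tate--Shafarevich groups in constant extensions. He assumed these groups finite and
used the Birch and Swinnerton-Dyer formula of Kato and Trihan \cite{KT03}. Lai,
Longhi, Suzuki, Tan and Trihan identified that rate with $\mu_{A/K}$ and with the
dimension of a group scheme, and they proved \eqref{e:main} unconditionally in two
cases.
\begin{itemize}
\item For Jacobians \cite[Corollary 3.4.1]{LLSTT}, they pass to the Brauer group of
a regular model and apply the Milne--Crew formula \cite{Mil75} for the crystalline
slopes of a surface.
\item For semistable $A$ \cite[Theorem 4.1.1]{LLSTT}, they apply the Iwasawa Main
Conjecture \cite{LLTT16}, which rests on the logarithmic syntomic theory of
\cite{KT03}.
\end{itemize}
Ghosh, Ray and Suzuki \cite{GRS26} have since determined how $\mu_{A/K}$ varies under
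isogeny. In June 2026 they still record \eqref{e:main} as unproved in general, and we
know of no later proof.

\subsection{The result: contents of this paper}

\begin{theorem}\label{t:main}
Let $A$ be any abelian variety over $K$. Then $X_{A/K}$ is finitely generated and
torsion over $\Lambda$, the number $\mu_{A/K}$ is an integer, and \eqref{e:main}
holds.
\end{theorem}

Nothing is assumed about $p$, about the reduction of $A$, or about $\Sha$. The
equality of $\mu_{A/K}$ with the dimension of the Tate--Shafarevich scheme and the
integrality of $\theta$, both proved in \cite{LLSTT}, are recovered in
Corollary~\ref{c:dim}. That paper also contains a separate theorem on the vanishing
of $\mu$ for generic elliptic curves, which we do not discuss.

The $p$-typical curves on $\cA$ form a sheaf $M$ on $\cC$ with $M/VM=\Lie\cA$. Its
definition needs only the smoothness of $\cA$, which is why the reduction type plays
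no role. Its first cohomology group $H^1_A$ is a module over $\Z_p[[V]]$. The proof
has two steps.

In Section~\ref{s:L} we compute $\mu(H^1_A)$ from the $L$-function. We write
multiplication by $p$ on $M$ as a matrix in a basis of monomials, and compare two
traces of finite matrices.

In Section~\ref{s:dim} we show that $\mu(X_{A/K})=\mu(H^1_A)$. Up to Frobenius, the
$p^n$-Selmer group is an algebraic group $G_n$. Its points over $k_\infty$ give
$X_{A/K}$ and its curves give $H^1_A$, so both invariants equal $\dim G_n$ for large
$n$.

Apart from standard facts on N\'eron models, algebraic groups and \'etale cohomology,
we use four classical inputs: the basic structure of $p$-typical curves, the
characteristic polynomial of Frobenius on the Dieudonn\'e module of an abelian variety
over $\F_p$, Hoobler's form of the Cartier operator sequence, and the Lang--N\'eron
theorem. No crystalline, de Rham--Witt or syntomic cohomology is needed, nor
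semistable reduction, arithmetic duality or a control theorem. The proof of
Theorem~\ref{t:main} uses no result of \cite{LLSTT} or \cite{OT09}.

\subsection{Sources of the ideas}
Taking the cohomology of a sheaf of Cartier modules is the idea of Artin and Mazur
\cite{AMa77}. Our $H^1_A$ is the analogue of $\coh^2(W\mathcal O)$ of a surface, and
$M$ may be seen as the first term of the de Rham--Witt complex with coefficients asked
for at the end of \cite[\S3]{LLSTT}. The trace computation in \S\ref{su:trace} is
Dwork's \cite{Dwo60}, and the shape of Theorem~\ref{t:trace} is modelled on Taelman's
class number formula \cite{Tae12}.

The principle that one algebraic group governs both flat and formal cohomology goes
back to Artin \cite{Art74}. For finite flat coefficients it was established by Bragg
and Olsson \cite{BO21,BO26}. Our use of Hoobler's sequence follows them and
Artin--Milne \cite{AMi76}. For N\'eron models, Suzuki \cite{Suz20} represents
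cohomology on perfect schemes. We need non-reduced test schemes, and the kernel of $p$
on $\cA$ need be neither finite nor flat, so we prove the required weak form of
representability directly. Lemma~\ref{l:points} and its proof are those of
\cite[Proposition 2.4.2]{LLSTT}.

\subsection{Notation}
Group schemes are commutative and cohomology is \'etale. Unlabelled products of
schemes are taken over $\F_p$. For a closed point $v$ of $\cC$ we put
$d_v=[k(v):\F_p]$. The letter $l$ denotes a prime other than $p$, $\mathrm V_l$ is the
rational Tate module, and ${}^\vee$ is the Pontryagin dual. Selmer and
Tate--Shafarevich groups over $K_\infty$ are the direct limits over the finite layers.

For non-zero $f\in\Z_p[[u]][1/p]$, let $\nu(f)$ be the least $p$-adic valuation of a
coefficient of $f$. This is a valuation, and we extend it to the fraction field.

\section{The Cartier module and the $L$-function}\label{s:L}

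\subsection{The $L$-function}
Define $L^*\in\Q(u)$ by $L^*(p^{-s})=L_A(s+1)$. The inertia invariants of
$\mathrm V_lA$ at $v$ are $\mathrm V_l\cA_v$ (\cite[Lemma 2]{ST68}). So, with
$\mathrm{Frob}_v$ the arithmetic Frobenius, we have in $\Q[[u]]$
\[
 L^*=\prod_vE_v^{-1},\qquad
 E_v=\det(1-u^{d_v}\,\mathrm{Frob}_v^{-1}\mid \mathrm V_l\cA_v).
\]
The Lang--N\'eron theorem \cite[Theorem 7.1]{Con06} says that $A(K\bar\F_q)$ is
finitely generated modulo the points of the trace. Hence the reciprocal roots of $P_0$
are the Frobenius eigenvalues of $\Tr_{K/\F_q}(A)$, and by Poincar\'e duality those of
$P_2$ are $q$ times these. The eigenvalues are algebraic integers, permuted by
$\alpha\mapsto q/\alpha$. Since $\nu(1-\alpha u^e/q)=\min(0,\ord_p\alpha-e)$, we get
\[
 \nu(L^*)=e\,(\dim\Tr_{K/\F_q}(A)-\theta).
\]
By Riemann--Roch, the Euler characteristic of $\Lie\cA$, with dimensions counted over
$\F_p$, is $\chi_A=e\,(\dim(A)(1-g_\cC)-\deg\cL)$. Thus \eqref{e:main} is equivalent to
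\begin{equation}\label{e:goal}
 \mu(X_{A/K})=\nu(L^*)-\chi_A .
\end{equation}

For $f,g\in1+u\Q_p[[u]]$, write $f\sim_Ng$ if the coefficients of $f/g$ in degrees
less than $N$ lie in $\Z_p$. This is an equivalence relation compatible with products.
Write $f\sim g$ if it holds for all $N$. Then $f/g$ is a unit of $\Z_p[[u]]$, so
$\nu(f)=\nu(g)$ when $f$ and $g$ are rational functions.

\subsection{Modules over $\Z_p[[u]]$}\label{su:mod}
We denote the action of $u$ on a module by $V$. Call $Q$ \emph{admissible} if it is
finitely generated and $Q/VQ$ is finite. Equivalently, $Q$ is finitely generated and
torsion, and its characteristic polynomial $f_Q=p^{\mu(Q)}\det(u-V\mid Q[1/p])$ does
not vanish at $0$. Subquotients of admissible modules are admissible. Put
\[
 Z(Q)=\frac{f_Q(u)}{f_Q(0)}=\det(1-uV^{-1}\mid Q[1/p]),
\]
\[
 \chi(Q)=\ord_pf_Q(0)=\log_p\frac{|Q/VQ|}{|Q[V]|},
\]
the last equality being the usual consequence of the structure theorem. In exact
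sequences $Z$ is multiplicative and $\chi$ is additive. By definition,
\begin{equation}\label{e:muQ}
 \mu(Q)=\nu(Z(Q))+\chi(Q).
\end{equation}

Call a module $Q$ \emph{reduced} if $V$ is injective on it, $Q=\varprojlim Q/V^nQ$,
and $pQ\subset VQ$. It need not be finitely generated. If a map of reduced modules is
surjective (resp.\ injective) modulo $V$, then it is surjective (resp.\ injective), its
kernel (resp.\ cokernel) is reduced, and the resulting short exact sequence stays exact
modulo $V$. This follows by induction modulo $V^n$ and passage to the limit.

\begin{lemma}\label{l:pres}
Let $Q$ be reduced, and let $\rho\colon\Z^b\to Q$ induce an isomorphism
$\F_p^b\cong Q/VQ$. Then $Q$ is admissible. If $\Phi_1,\dots,\Phi_{N-1}$ are
endomorphisms of $\Z^b$ with
\[
 p\rho(y)\equiv\sum_{0<r<N}V^r\rho(\Phi_ry)\pmod{V^NQ}\qquad(y\in\Z^b),
\]
then $Z(Q)\sim_N\det(1-p^{-1}\sum_ru^r\Phi_r)$.
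\end{lemma}

\begin{proof}
By completeness, $\rho$ extends to a surjection $\Z_p[[u]]^b\to Q$, so $Q$ is
admissible. We can therefore correct the congruences to equalities: there is a matrix
$\Phi(u)\equiv\sum_ru^r\Phi_r \pmod{u^N}$ over $\Z_p[[u]]$ such that $\rho$ factors
through $\coker(p-\Phi(u))$. The surjection $\coker(p-\Phi(u))\to Q$ is bijective
modulo $u$. As $V$ is injective on $Q$, its kernel is zero modulo $u$, and hence zero
by Nakayama's lemma. So $f_Q$ is $\det(p-\Phi(u))$ up to a unit. Now divide by the
constant term.
\end{proof}

\subsection{Curves on the N\'eron model}\label{su:curves}
Let $G$ be a smooth group scheme over an $\F_p$-algebra $R$. A \emph{curve} on $G$ is
an element $\gamma(t)$ of $\varprojlim_m\ker(G(R[t]/t^m)\to G(R))$. Curves modulo $t^m$
form a successive extension of copies of $\Lie G$. There are additive operators
\[
 V\gamma=\gamma(t^p),\qquad [a]\gamma=\gamma(at)\quad(a\in R),\qquad
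 \varepsilon_l\gamma=\frac1l\sum_{\zeta^l=1}\gamma(\zeta t).
\]
The last sum is formed over $R\otimes\F_p(\mu_l)$ and descends to $R$. Clearly
$[a][b]=[ab]$ and $[a]V=V[a^p]$. The $\varepsilon_l$, for the primes $l\ne p$, are
commuting idempotents, and $\varepsilon_l$ vanishes modulo $t^l$. Their common kernel
$M(G)$, the group of \emph{$p$-typical curves}, is therefore a direct summand, with
projector $\prod_l(1-\varepsilon_l)$.

From Cartier theory \cite[Chapter IV]{Zin84} we take the following facts. The operator
$V$ is injective on $M(G)$, the group $M(G)$ is $V$-adically complete and separated,
and the tangent vector gives
\[
 M(G)/VM(G)\cong\Lie G .
\]
So $M(G)$ is a reduced $\Z_p[[u]]$-module. If $R$ is an $\F_q$-algebra, then $M(G)$ is
also naturally a $W(\F_q)$-module on which $V$ is semilinear.

For an affine $\cC$-scheme $U$, write $M(U)=M(\cA\times_\cC U)$. Fix a non-constant
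$x\in K$, that is, a finite map $x\colon\cC\to\mathbb P^1_{\F_p}$. Let
$U_0=\{x\ne\infty\}$, $U_\infty=\{x\neq0\}$ and $U=U_0\cap U_\infty$.

\begin{definition}
Let $H^0_A$ and $H^1_A$ be the kernel and the cokernel of the \v Cech differential
$M(U_0)\oplus M(U_\infty)\to M(U)$.
\end{definition}

The vector bundle $x_*\Lie\cA$ on $\mathbb P^1_{\F_p}$ is a sum of line bundles. So
$\Lie\cA(U_0)$ has a basis $w_1,\dots,w_d$ over $\F_p[x]$ such that, for certain
integers $a_i$, the $x^{a_i}w_i$ are a basis of $\Lie\cA(U_\infty)$ over
$\F_p[x^{-1}]$.

Let $D_n$ be the disjoint union of the finite schemes $\{x^n=0\}\subset U_0$ and
$\{x^{-n}=0\}\subset U_\infty$. Put
\[
 M_n=\ker\bigl(M(U_0)\oplus M(U_\infty)\twoheadrightarrow M(D_n)\bigr),\qquad
 Q_n=\coker\bigl(M_n\to M(U)\bigr).
\]
For large $n$ the map $M_n\to M(U)$ is injective modulo $V$. By \S\ref{su:mod}, $Q_n$
is then reduced, and
\begin{equation}\label{e:basis}
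 Q_n/VQ_n\ \text{ has the $\F_p$-basis }\ x^mw_i\quad(a_i-n<m<n,\ 1\le i\le d).
\end{equation}
Moreover, there is an exact sequence
\begin{equation}\label{e:four}
 0\to H^0_A\to M(D_n)\to Q_n\to H^1_A\to0 .
\end{equation}

\begin{lemma}\label{l:H}
The modules $H^0_A$ and $H^1_A$ are admissible. We have
$\chi(H^0_A)-\chi(H^1_A)=\chi_A$ and $\mu(H^0_A)=0$.
\end{lemma}

\begin{proof}
The middle terms of \eqref{e:four} are admissible by Lemma~\ref{l:pres}, so the outer
ones are too. Further, $\chi(M(D_n))$ is the $\F_p$-dimension of $\Lie\cA|_{D_n}$, and
$-\chi(Q_n)$ is the Euler characteristic of $(\Lie\cA)(-D_n)$. These add up to
$\chi_A$. Finally, a curve on $A$ killed by $p$ is a $K[[t]]$-point of the
infinitesimal group $A[p]^0$, and so is zero. Hence $H^0_A$ has no $p$-torsion.
\end{proof}

\subsection{Local factors}

\begin{lemma}\label{l:local}
For every finite subscheme $D\subset\cC$ we have $Z(M(D))\sim\prod_{v\in D}E_v$.
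\end{lemma}

\begin{proof}
The kernel of reduction of points of $\cA$ modulo a square-zero ideal is killed by $p$.
So the surjection $M(D)\to\bigoplus_{v\in D}M(v)$ becomes bijective after inverting
$p$, and we may assume $D=v$.

Let $G$ be the Weil restriction of $\cA_v^0$ to $\F_p$, with Frobenius endomorphism
$\varphi$. Then $M(v)=M(G)$, and $\varphi$ acts on it as $V$. Since $\mathrm V_lG$ is
induced from $\mathrm V_l\cA_v$, the claim is that
\[
 \det(1-u\varphi^{-1}\mid M(G)[1/p])\sim\det(1-u\varphi^{-1}\mid \mathrm V_lG).
\]
Both sides are multiplicative in exact sequences of smooth connected groups over
$\F_p$, so there are three cases. If $G$ is unipotent, both sides are $1$. If $G$ is a
torus, both are computed by the action of $\varphi$ on the cocharacter group. If $G$ is
an abelian variety, then $\varphi$ has the same characteristic polynomial on
$\mathrm V_lG$ as on the Dieudonn\'e module of $G[p^\infty]$ (\cite[Chapter V]{Dem72}).
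The Dieudonn\'e module of the connected part is $M(G)$. On the \'etale part $\varphi$
is an automorphism, so that part contributes a factor in $1+u\Z_p[u]$.
\end{proof}

\subsection{The trace formula}\label{su:trace}

\begin{theorem}\label{t:trace}
We have $L^*\sim Z(H^1_A)/Z(H^0_A)$.
\end{theorem}

\begin{proof}
Fix $N\ge2$. Put $h=p^{N!}-1$ and $D=\{x^h=1\}\subset U$. Every point $v$ with $d_v<N$
lies in $D$ or in $D_n$. Hence Lemma~\ref{l:local} gives
$L^*\sim_NZ(M(D))^{-1}Z(M(D_n))^{-1}$. In view of \eqref{e:four}, it is enough to prove
\begin{equation}\label{e:claim}
 Z(Q_n)\,Z(M(D))\sim_N1\quad\text{for large }n.
\end{equation}

\emph{Step 1: the matrix of $p$.}
Let $\cR=\Z[\xi,\xi^{-1}]$ act on $M(U)$ by $\xi\mapsto[x]$, and let $\sigma$ be the
endomorphism $\xi\mapsto\xi^p$ of $\cR$. Then $bV=V\sigma(b)$ for $b\in\cR$. Lift $w_i$
to $\gamma_i\in M(U_0)$ and define
\[
 \rho\colon\cR^d\to M(U),\qquad(b_i)\mapsto\sum_ib_i\gamma_i .
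\]
This map is surjective modulo $V$, and $p\gamma_i\in VM(U)$. So
$p\gamma_i\equiv\sum_{0<r<N}V^r\rho(y_{r,i})$ modulo $V^N$ for some $y_{r,i}\in\cR^d$.
Let $\Phi_r$ be the $\sigma^r$-semilinear endomorphism of $\cR^d$ which sends the $i$th
basis vector to $y_{r,i}$. Then
\begin{equation}\label{e:p}
 p\rho(y)\equiv\sum_{0<r<N}V^r\rho(\Phi_ry)\pmod{V^NM(U)}\qquad(y\in\cR^d).
\end{equation}

\emph{Step 2: two finite quotients.}
Let $J_n\subset\cR^d$ be the $\Z$-span of the monomials $\xi^m$ in the $i$th coordinate
with $m\ge n$ or $m\le a_i-n$, for $1\le i\le d$. The map $\Phi_r$ turns the exponent
$m$ into exponents $p^rm+O(1)$. So it preserves $J_n$ for large $n$.

We check that $\rho(J_n)$ vanishes in $Q_n/V^NQ_n$ for large $n$. If $m\ge n$, the
curve $\xi^m\gamma_i=\gamma_i(x^mt)$ is zero modulo $x^n$, so it comes from $M_n$. For
the other monomials, lift $x^{a_i}w_i$ to $\gamma_i'\in M(U_\infty)$ and write
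\[
 \xi^{a_i}\gamma_i\equiv\gamma_i'+\sum_{0<r<N}\sum_jV^rb_{rij}\gamma'_j\pmod{V^N},
 \qquad b_{rij}\in\cR .
\]
Applying $\xi^{-m}$ with $m\ge n$ replaces $\gamma'_i$ by $\xi^{-m}\gamma'_i$ in the
first term, and $b_{rij}$ by $\xi^{-p^rm}b_{rij}$ in the others. For large $n$ only
exponents $\le-n$ then occur on the right, so the right-hand side comes from $M_n$.

By \eqref{e:basis} and \eqref{e:p}, Lemma~\ref{l:pres} applies to the remaining
monomials and gives
\[
 Z(Q_n)\sim_N\Delta(u):=\det\Bigl(1-p^{-1}\sum_ru^r\Phi_r\Bigm|\cR^d/J_n\Bigr).
\]
Next, $\xi^h$ acts trivially on $M(D)$, and $M(D)/VM(D)$ has the basis $x^mw_i$ with
$0\le m<h$. The $\Phi_r$ preserve $(\xi^h-1)\cR^d$. The same lemma gives
\[
 Z(M(D))\sim_N\Delta'(u):=
 \det\Bigl(1-p^{-1}\sum_ru^r\Phi_r\Bigm|\cR^d/(\xi^h-1)\cR^d\Bigr).
\]

\emph{Step 3: comparison of traces.}
Let $0<r<N$. The coefficient of $u^r$ in $\log\Delta$, or in $\log\Delta'$, is
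\[
 -\sum_{k\ge1}\ \sum_{r_1+\dots+r_k=r}\frac{1}{kp^k}\,
 \mathrm{tr}(\Phi_{r_1}\cdots\Phi_{r_k}),
\]
the trace being taken on the corresponding quotient. Each of these finitely many
products is $\sigma^r$-semilinear. Fix one, and let $\sum_jc_j\xi^j$ be the sum of the
diagonal entries of its $d\times d$ matrix over $\cR$. For large $n$, its trace on
$\cR^d/J_n$ is
\[
 \sum_{m\in\Z}c_{(1-p^r)m}=\sum_{(p^r-1)\mid j}c_j .
\]
Since $p^r-1$ divides $h$, its trace on $\cR^d/(\xi^h-1)\cR^d$ is
\[
 \sum_{m\bmod h}\ \sum_{j\equiv(1-p^r)m\bmod h}c_j=(p^r-1)\sum_{(p^r-1)\mid j}c_j .
\]
Therefore $\Delta(u)\Delta'(u)\equiv\Delta(pu)$ modulo $u^N$. But $\Delta(pu)$ has
integer coefficients. This proves \eqref{e:claim}.
\end{proof}

\begin{corollary}\label{c:formal}
We have $\mu(H^1_A)=\nu(L^*)-\chi_A$.
\end{corollary}

\begin{proof}
Apply $\nu$ to Theorem~\ref{t:trace}, and use \eqref{e:muQ} and Lemma~\ref{l:H}.
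\end{proof}

\section{The $\mu$-invariant as a dimension}\label{s:dim}

\subsection{Algebraic groups up to Frobenius}
We work with abelian sheaves for the \'etale topology on the category of schemes $T$ of
finite type over $\F_p$. They are evaluated on infinite extensions by taking direct
limits. The absolute Frobenius of $T$ induces an endomorphism $\varphi$ of every sheaf,
and $\varphi$ commutes with all morphisms. On an algebraic group it is the Frobenius
endomorphism.

Call a morphism $f$ a \emph{$\varphi$-isomorphism} if some $\varphi^r$ kills its kernel
and cokernel. Equivalently, there is a morphism $g$ in the other direction such that
$fg$ and $gf$ are powers of $\varphi$: one takes $g=\varphi^rf^{-1}\varphi^r$.

\begin{definition}
A sheaf is \emph{almost algebraic} if it is $\varphi$-isomorphic to a group scheme $G$
of finite type over $\F_p$.
\end{definition}

We can take $G$ smooth, since a power of $\varphi$ maps $G$ into $G_{\mathrm{red}}$.

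\begin{lemma}\label{l:serre}
Almost algebraic sheaves are closed under kernels, cokernels and extensions.
\end{lemma}

\begin{proof}
For kernels and cokernels, composing with $\varphi$-isomorphisms reduces us to a
homomorphism $G\to H$ of smooth algebraic groups. Its kernel $G'$ is algebraic. Let
$I\subset H$ be the image subgroup, which is smooth. The map $G\to G/G'_{\mathrm{red}}$
is smooth and surjective, hence an epimorphism of sheaves. The isogeny
$G/G'_{\mathrm{red}}\to I$ has infinitesimal kernel, so it divides a power of $\varphi$
and is a $\varphi$-isomorphism. The cokernel is thus $\varphi$-isomorphic to the
algebraic group $H/I$.

For extensions, pushing out and pulling back along $\varphi$-isomorphisms reduces us to
an extension of one algebraic group by another. This is a separated group algebraic
space of finite type over a field, and so a scheme (\cite[Lemma 4.2]{Art69}).
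\end{proof}

Consequently the complexes with almost algebraic cohomology form a thick subcategory of
the derived category of sheaves. Call a morphism of complexes \emph{good} if its cone
lies in this subcategory. The good morphisms are exactly those which become invertible
in the Verdier quotient.

\subsection{Isogenies}
Let $\pi\colon\cC\to\spec\F_p$ be the structure map. For a complex $\cK$ on the big
\'etale site of $\cC$, the sheaf $R^i\pi_*\cK$ is the sheafification of
$T\mapsto\coh^i(\cC\times T,\cK)$. In particular, a map of complexes induces an
isomorphism on $R\pi_*$ if it is a quasi-isomorphism on the small \'etale site of each
$\cC\times T$.

In the next two lemmas, $\cG$ and $\cH$ are smooth quasi-projective group schemes over
$\cC$ whose generic fibres are abelian varieties.

\begin{lemma}\label{l:sep}
If $f\colon\cG\to\cH$ is generically a separable isogeny, then $R\pi_*f$ is good.
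\end{lemma}

\begin{proof}
Outside a finite set $\Sigma$, the map $f$ is surjective and finite \'etale. Let
$\mathcal N$ be its kernel there, and let $j$ be the inclusion of
$\cC\setminus\Sigma$. Choose a divisor $D$ with support $\Sigma$ whose multiplicity at
each point of $\Sigma$ exceeds the order of $\det\Lie f$. Define subsheaves
\[
 \cH'=\{y\in\cH: y\equiv0\bmod2D\},\qquad
 \cG'=\{z\in\cG: z\equiv0\bmod D,\ f(z)\in\cH'\}.
\]

Write $\cG_D$ for the direct image to $\cC$ of $\cG|_D$. By smoothness,
$\cH/\cH'=\cH_{2D}$, and $\cG/\cG'$ is the image of $\cG_{2D}\to\cG_D\times\cH_{2D}$.
Sheaves supported on $\Sigma$ have no higher direct images under $\pi$. The direct
images of $\cG_D$, $\cG_{2D}$ and $\cH_{2D}$ are Weil restrictions from finite schemes,
hence algebraic groups (\cite[\S7.6]{BLR90}). By Lemma~\ref{l:serre}, the inclusions of
$\cG'$ and $\cH'$ induce good maps on $R\pi_*$.

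We claim that $j_!\mathcal N\to[\cG'\to\cH']$ is a quasi-isomorphism on the small
\'etale site of each $\cC\times T$. This will finish the proof, because
$R^i\pi_*j_!\mathcal N$ is a finite \'etale group scheme by the proper base change and
finiteness theorems. The claim is clear away from $\Sigma$. So let $(R,\mathfrak m)$ be
a strictly henselian local ring of $\cC\times T$ above $\Sigma$. We must show that
$\cG'(R)\to\cH'(R)$ is bijective.

Let $\delta$ be a local equation of $\det\Lie f$ and $\delta c$ one of $D$. Then
$\delta$ is not a zero divisor in $R$, and $c\in\mathfrak m$. Let $y\in\cH'(R)$. Near
the zero sections, take a standard smooth presentation of $\cG$ and \'etale coordinates
on $\cH$. The equation $f(z)=y$ becomes a square polynomial system
\[
 Jz+(\text{terms of degree}\ge2)=\delta^2c^2y_0,
\]
where $\det J=\delta$ up to a unit. Substitute $z=\delta w$ and cancel the injective
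matrix $\delta J$, which divides $\delta^2$. The system becomes
\[
 w+(\text{terms of degree}\ge2)=c^2y_1 .
\]
By Hensel's lemma it has exactly one solution with entries in $\mathfrak m$, and by
uniqueness over $R/c^2R$ this solution is divisible by $c^2$. So $y$ has exactly one
preimage $z\equiv0\bmod\delta c$.
\end{proof}

\begin{lemma}\label{l:frob}
If $F\colon\cG\to\cG^{(p)}$ is the relative Frobenius over $\cC$, then $R\pi_*F$ is
good.
\end{lemma}

\begin{proof}
Let $\Fr$ be the absolute Frobenius of $\cC$, so that $\cG^{(p)}=\Fr^*\cG$. As $\Fr$ is
finite and $\pi\circ\Fr=\pi$, we have $R\pi_*\Fr_*=R\pi_*$. On sections over
$\cC\times T$, the map $F$ is pull-back by the absolute Frobenius of $\cC\times T$,
which is the product of those of $\cC$ and $T$. This description makes sense for any
sheaf in place of $\cG$. Applying it to an injective resolution, we get
\[
 R\pi_*F=R\pi_*\eta\circ\varphi,
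\]
where $\eta\colon\cG\to\Fr_*\cG^{(p)}$ is the adjunction map.

The map $\varphi$ is good, since the cohomology of its cone is killed by $\varphi^2$.
For $\eta$ we use Hoobler's exact sequence of group schemes over $\cC$
(\cite[Theorem 3.2]{Hoo74}; see also \cite[2.47, 2.48]{BO21}):
\[
 0\to\cG\xrightarrow{\ \eta\ }\Fr_*\cG^{(p)}\to
 \Lie\cG\otimes\Fr_*\Omega^1_\cC\to\Lie\cG\otimes\Omega^1_\cC\to0 .
\]
Here the last two terms are vector groups. (For $\mathbf G_m$ this is the familiar
sequence given by $d\log$ and the Cartier operator.) The sequence is exact for the
\'etale topology, because $\cG$ and $\coker\eta$ are smooth. For a vector bundle
$\mathcal E$, the sheaf $R^i\pi_*\mathcal E$ is the vector group attached to
$\coh^i(\cC,\mathcal E)$. So $R\pi_*\eta$ is good as well.
\end{proof}

\begin{proposition}\label{p:isog}
Every isogeny $f\colon A\to B$ of abelian varieties over $K$ induces a good map
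$R\pi_*\cA\to R\pi_*\cB$, where $\cB$ is the N\'eron model of $B$.
\end{proposition}

\begin{proof}
Consider the functor $A\mapsto R\pi_*\cA$ with values in the Verdier quotient. It
inverts separable isogenies by Lemma~\ref{l:sep}. It inverts $F_A\colon A\to A^{(p)}$
by Lemma~\ref{l:frob}, together with Lemma~\ref{l:sep} for the map from $\cA^{(p)}$ to
the N\'eron model of $A^{(p)}$.

Any isogeny is a purely inseparable one followed by a separable one, so we may assume
$f$ purely inseparable. For large $r$ there is $g\colon B\to A^{(p^r)}$ with
$gf=F_A^r$, and then $f^{(p^r)}g=F_B^r$. Thus $g$ acquires both a right and a left
inverse. Hence $g$ is inverted, and so is $f$.
\end{proof}

For $n\ge1$, let $\cK_n$ be the complex $\cA\xrightarrow{p^n}\cA$ in degrees $0$ and
$1$, and put $S_n=R^1\pi_*\cK_n$. Applying the proposition to multiplication by $p^n$,
we obtain a smooth algebraic group $G_n$ over $\F_p$ and a $\varphi$-isomorphism
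\begin{equation}\label{e:SG}
 S_n\to G_n .
\end{equation}
Since $p^n$ is null-homotopic on $\cK_n$, it kills $S_n$. It also kills $G_n$, because
\eqref{e:SG} is bijective on $\bar\F_p$-points. We now compute $\dim G_n$ in two ways.

\subsection{Points over the $\Z_p$-extension}

\begin{lemma}\label{l:points}
Let $G$ be a smooth algebraic group over $\F_q$ killed by a power of $p$. Then
$G(k_\infty)^\vee$ is a finitely generated torsion $\Lambda$-module, and
$\mu(G(k_\infty)^\vee)=e\dim G$.
\end{lemma}

\begin{proof}
The component group is finite, and $G^0$ is a successive extension of copies of
$\mathbf G_a$. As $\coh^1(k_\infty,\mathbf G_a)=0$, we may assume $G=\mathbf G_a$. In
that case $k_\infty^\vee\cong\F_q[[\Gamma]]\cong(\Lambda/p)^e$ by the normal basis
theorem.
\end{proof}

Put $\cC_\infty=\cC\times_{\F_q}k_\infty$ and $Y=\Sha(A/K_\infty)[p^\infty]^\vee$.
There is an exact sequence (\cite[III, Proposition 9.2]{Mil06})
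\[
 0\to\Sha(A/K)\to\coh^1(\cC,\cA)\to\bigoplus_v\coh^1(k(v),\pi_0(\cA_v)),
\]
and likewise over each layer of $K_\infty/K$. The $p$-part of the last term vanishes in
the limit, since the absolute Galois group of $k_\infty$ has order prime to $p$. Hence
\begin{equation}\label{e:Y}
 Y^\vee=\coh^1(\cC_\infty,\cA)[p^\infty].
\end{equation}

\begin{proposition}\label{p:points}
The $\Lambda$-module $Y/p^nY$ is finitely generated, and $\mu(Y/p^nY)=\dim G_n$.
\end{proposition}

\begin{proof}
Frobenius is bijective on $k_\infty$, so $G_n(k_\infty)\cong S_n(k_\infty)$. The latter
group is $\coh^1(\cC\times k_\infty,\cK_n)$, because $p$-primary modules have no higher
Galois cohomology over $k_\infty$. As a $\cC$-scheme with an action of $\Gamma$, the
product $\cC\times k_\infty$ over $\F_p$ is a disjoint union of $e$ copies of
$\cC_\infty$. By Lemma~\ref{l:points}, the dual of $\coh^1(\cC_\infty,\cK_n)$ is
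therefore finitely generated with $\mu$-invariant $\dim G_n$. Now use \eqref{e:Y} and
the exact sequence
\[
 0\to A(K_\infty)/p^n\to\coh^1(\cC_\infty,\cK_n)\to\coh^1(\cC_\infty,\cA)[p^n]\to0,
\]
whose first term is finite by the Lang--N\'eron theorem.
\end{proof}

\subsection{Curves on the Selmer sheaf}
Put $T_m=\spec\F_p[t]/t^m$. The definitions of \S\ref{su:curves} apply to any sheaf $S$
killed by a power of $p$. Curves are the elements of
$\varprojlim_m\ker(S(T_m)\to S(T_1))$, and $M(S)$ is the common kernel of the
$\varepsilon_l$. This is an additive functor of $S$ which takes $\varphi$ to $V$.

\begin{lemma}\label{l:MS}
There is an exact sequence, compatible with $V$,
\[
 0\to H^0_A/p^nH^0_A\to M(S_n)\to H^1_A[p^n]\to0 .
\]
\end{lemma}

\begin{proof}
We first check that sheafification does not affect curves. Put $S'=\pi_*(\cA[p^n])$.
The Leray spectral sequence gives an exact sequence
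\[
 0\to\coh^1(T_m,S')\to\coh^1(\cC\times T_m,\cK_n)\to S_n(T_m)\to\coh^2(T_m,S').
\]
The sequence for $T_1$ is a direct summand, and we pass to its complement. The outer
terms then become Galois cohomology groups of
\[
 I_m=\ker\bigl(S'(\bar\F_p[t]/t^m)\to S'(\bar\F_p)\bigr).
\]
An element of $I_m$ is determined by a point of $A[p^n]^0$ with values in
$(K\otimes_{\F_p}\bar\F_p)[t]/t^m$. Its coordinates satisfy $y^{p^r}=0$ for some $r$
independent of $m$. Since $K\otimes_{\F_p}\bar\F_p$ is reduced, the map
$I_{p^rm}\to I_m$ is zero. So the middle arrow becomes an isomorphism in the limit over
$m$.

The group of curves on $S_n$ is therefore
$\varprojlim_m\coh^1(\cC,[\hat\cA_m\xrightarrow{p^n}\hat\cA_m])$, where $\hat\cA_m$ is
the sheaf of curves on $\cA$ modulo $t^m$. This sheaf is a successive extension of
copies of $\Lie\cA$. So its cohomology is finite and is computed by the \v Cech complex
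of $\{U_0,U_\infty\}$, and the transition maps between these complexes are surjective.
Hence the limit commutes with cohomology.

These identifications respect each $\varepsilon_l$, as one checks over $\F_p(\mu_l)$.
Applying $\prod_l(1-\varepsilon_l)$, which is a finite product for each $m$, we find
that $M(S_n)$ is $\coh^1$ of the total complex of multiplication by $p^n$ on
$[M(U_0)\oplus M(U_\infty)\to M(U)]$. This gives the sequence.
\end{proof}

\begin{proposition}\label{p:curves}
We have $\mu(H^1_A[p^n])=\dim G_n$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{l:MS} and \ref{l:H}, the module $M(S_n)$ is admissible and
$\mu(M(S_n))=\mu(H^1_A[p^n])$. The module $M(G_n)$ is reduced and killed by $p^n$, and
modulo $V$ it is $\Lie G_n$. So $\mu(M(G_n))=\dim G_n$ by \eqref{e:muQ}.

The $\varphi$-isomorphism \eqref{e:SG} gives maps in both directions between $M(S_n)$
and $M(G_n)$ whose composites are powers of $V$. They commute with $V$, so they are
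$V$-adically continuous and $\Z_p[[u]]$-linear. As $u$ is invertible at the prime
$(p)$, the two modules have the same $\mu$-invariant.
\end{proof}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The compact $\Lambda$-module $Y$ is finitely generated, by Proposition~\ref{p:points}
for $n=1$ and Nakayama's lemma. Propositions~\ref{p:points} and \ref{p:curves} give
\[
 \mu(Y/p^nY)=\dim G_n=\mu(H^1_A[p^n])\qquad(n\ge1).
\]
The right-hand side equals $\mu(H^1_A)$ for large $n$. In particular it is bounded, so
$Y$ is torsion, and $\mu(Y)=\mu(H^1_A)$.

The quotient $X_{A/K}/Y$ is the dual of $A(K_\infty)\otimes\Q_p/\Z_p$. It is finitely
generated over $\Z_p$ by the Lang--N\'eron theorem. So $X_{A/K}$ is finitely generated
and torsion, and Corollary~\ref{c:formal} gives
\[
 \mu(X_{A/K})=\mu(H^1_A)=\nu(L^*)-\chi_A .
\]
This is \eqref{e:goal}, which is equivalent to \eqref{e:main}.

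Finally, let $Q=H^1_A[p^\infty]$. Then $\mu(H^1_A)=\mu(Q)=\chi(Q)$ by \eqref{e:muQ}.
The groups $Q/VQ$ and $Q[V]$ are finite $W(\F_q)$-modules, so their orders are powers
of $q$. Hence $e$ divides $\chi(Q)$, and $\mu_{A/K}$ is an integer.
\end{proof}

Let $\cG^{(1)}_A$ be Suzuki's Tate--Shafarevich scheme. By \cite[Theorem 3.4.1]{Suz20}
it is the perfection of a smooth group scheme over $\F_q$. Its identity component is
unipotent, its component group has finite $p^n$-torsion for each $n$, and its geometric
points form the Galois module $\coh^1(\cC\times_{\F_q}\bar\F_q,\cA)$.

\begin{corollary}[{\cite[Theorem 2.4.3, Proposition A.3]{LLSTT}}]\label{c:dim}
We have $\mu_{A/K}=\dim\cG^{(1)}_A$, and $\theta$ is an integer.
\end{corollary}

\begin{proof}
For large $n$, the group $\cG^{(1)}_A[p^n]$ is the perfection of a smooth algebraic
group of dimension $\dim\cG^{(1)}_A$. By \eqref{e:Y}, its group of $k_\infty$-points is
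dual to $Y/p^nY$. So Lemma~\ref{l:points} gives the first assertion. The second holds
because all other terms of \eqref{e:main} are integers.
\end{proof}

\begin{remark}
Suppose that $\Sha$ is finite over every finite constant extension of $K$, so that
Ulmer's growth rate $\dim\Sha(A)$ is defined. It equals the right-hand side of
\eqref{e:main} by \cite[Proposition 4.2]{Ulm19}. Theorem~\ref{t:main} then gives back
the equality $\dim\Sha(A)=\mu_{A/K}$ of \cite{LLSTT}.
\end{remark}

\begin{thebibliography}{LLTT16}

\bibitem[Art69]{Art69} M.~Artin, \emph{Algebraization of formal moduli.~I}, in: Global
Analysis (Papers in Honor of K.~Kodaira), Univ.\ Tokyo Press, 1969, 21--71.

\bibitem[Art74]{Art74} M.~Artin, \emph{Supersingular $K3$ surfaces}, Ann.\ Sci.\
\'Ecole Norm.\ Sup.\ (4) \textbf{7} (1974), 543--567.

\bibitem[AMa77]{AMa77} M.~Artin and B.~Mazur, \emph{Formal groups arising from
algebraic varieties}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) \textbf{10} (1977), 87--131.

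\bibitem[AMi76]{AMi76} M.~Artin and J.~S.~Milne, \emph{Duality in the flat cohomology
of curves}, Invent.\ Math.\ \textbf{35} (1976), 111--129.

\bibitem[BLR90]{BLR90} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron
models}, Springer, 1990.

\bibitem[BO21]{BO21} D.~Bragg and M.~Olsson, \emph{Representability of cohomology of
finite flat abelian group schemes}, arXiv:2107.11492.

\bibitem[BO26]{BO26} D.~Bragg and M.~Olsson, \emph{The structure of flat cohomology},
arXiv:2612.38038.

\bibitem[Con06]{Con06} B.~Conrad, \emph{Chow's $K/k$-image and $K/k$-trace, and the
Lang--N\'eron theorem}, Enseign.\ Math.\ (2) \textbf{52} (2006), 37--108.

\bibitem[Dem72]{Dem72} M.~Demazure, \emph{Lectures on $p$-divisible groups}, Lecture
Notes in Math.\ \textbf{302}, Springer, 1972.

\bibitem[Dwo60]{Dwo60} B.~Dwork, \emph{On the rationality of the zeta function of an
algebraic variety}, Amer.\ J.\ Math.\ \textbf{82} (1960), 631--648.

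\bibitem[GRS26]{GRS26} S.~Ghosh, J.~Ray and T.~Suzuki, \emph{On $\mu$-invariants and
isogenies for abelian varieties over function fields}, arXiv:2407.21431, version of
June 2026.

\bibitem[Hoo74]{Hoo74} R.~T.~Hoobler, \emph{Cohomology of purely inseparable Galois
coverings}, J.\ Reine Angew.\ Math.\ \textbf{266} (1974), 183--199.

\bibitem[KT03]{KT03} K.~Kato and F.~Trihan, \emph{On the conjectures of Birch and
Swinnerton-Dyer in characteristic $p>0$}, Invent.\ Math.\ \textbf{153} (2003), 537--592.

\bibitem[LLSTT]{LLSTT} K.-F.~Lai, I.~Longhi, T.~Suzuki, K.-S.~Tan and F.~Trihan,
\emph{On the $\mu$-invariants of abelian varieties over function fields of positive
characteristic}, Algebra Number Theory \textbf{15} (2021), 863--907; arXiv:1909.00511.

\bibitem[LLTT16]{LLTT16} K.-F.~Lai, I.~Longhi, K.-S.~Tan and F.~Trihan, \emph{The
Iwasawa main conjecture for semistable abelian varieties over function fields},
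Math.\ Z.\ \textbf{282} (2016), 485--510.

\bibitem[Mil75]{Mil75} J.~S.~Milne, \emph{On a conjecture of Artin and Tate}, Ann.\ of
Math.\ (2) \textbf{102} (1975), 517--533.

\bibitem[Mil06]{Mil06} J.~S.~Milne, \emph{Arithmetic duality theorems}, second edition,
BookSurge, 2006.

\bibitem[OT09]{OT09} T.~Ochiai and F.~Trihan, \emph{On the Selmer groups of abelian
varieties over function fields of characteristic $p>0$}, Math.\ Proc.\ Cambridge
Philos.\ Soc.\ \textbf{146} (2009), 23--43.

\bibitem[ST68]{ST68} J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian
varieties}, Ann.\ of Math.\ (2) \textbf{88} (1968), 492--517.

\bibitem[Suz20]{Suz20} T.~Suzuki, \emph{Duality for cohomology of curves with
coefficients in abelian varieties}, Nagoya Math.\ J.\ \textbf{240} (2020), 42--149.

\bibitem[Tae12]{Tae12} L.~Taelman, \emph{Special $L$-values of Drinfeld modules},
Ann.\ of Math.\ (2) \textbf{175} (2012), 369--391.

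\bibitem[Ulm19]{Ulm19} D.~Ulmer, \emph{On the Brauer--Siegel ratio for abelian
varieties over function fields}, Algebra Number Theory \textbf{13} (2019), 1069--1120.

\bibitem[Zin84]{Zin84} T.~Zink, \emph{Cartiertheorie kommutativer formaler Gruppen},
Teubner-Texte zur Mathematik \textbf{68}, Teubner, 1984.

\end{thebibliography}

\end{document}
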